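# Hermite approximation of kernel operators: anisotropic Gaussian data and radial modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hermite eigenstructure ansatz, which predicts the eigenvalues and eigenfunctions of a rotation-invariant kernel from the covariance of the data. We consider Gaussian data of large effective dimension, with no spectral gap or decay assumption. For dot-product and Gaussian kernels, we prove the ansatz with an optimal rate. For general rotation-invariant kernels, we prove it on the span of the multilinear Hermite polynomials and show that it can fail elsewhere. Two examples are treated in detail. Among radial kernels, the ansatz holds only for the Gaussian one, and we give the operator that replaces it for the Laplace kernel. The ansatz also fails for the ReLU neural tangent kernel.

## 1 Introduction

The spectrum of a kernel integral operator determines what a kernel method learns from a given number of observations. Its eigenvalues and eigenfunctions are the input of the asymptotic formulas for the risk of kernel ridge regression [BCP20, MS24]. Through the neural tangent kernel, they also describe the training of wide networks [JGH18]. Explicit diagonalizations, however, are essentially limited to symmetric distributions [GMMM21, YS19] and to the Gaussian kernel under a Gaussian measure [ZWRM97].

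For anisotropic data with covariance $\Sigma$, Karkada, Turnbull, Liu and Simon [KTLS25] proposed the *Hermite eigenstructure ansatz*. It states that the eigenfunctions of a rotation-invariant kernel are approximately Hermite polynomials, and that the eigenvalues are approximately monomials in the eigenvalues of $\Sigma$. They support it by experiments on image data, and prove it for Gaussian data when the kernel becomes infinitely wide. For a fixed kernel, they argue heuristically that a large effective dimension should suffice, because the norm of the data then concentrates.

Wortsman and Loureiro [WL25] determine the eigenvalues of dot-product kernels up to constants and ask for the Mercer decomposition. The strongest result known to us is due to Rizzi, Wortsman Zurich and Loureiro [RWL26, Proposition 2]. For polynomial dot-product kernels, they obtain the eigenvalues up to a factor $1+o(1)$ as the effective dimension grows. They conjecture that the eigenfunctions may be replaced by Hermite polynomials when computing the risk [RWL26, Conjecture 1].

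This paper decides the ansatz for Gaussian data of large effective dimension. It is true for dot-product and Gaussian kernels, including the statement about eigenfunctions. For general kernels it is true on the multilinear polynomials, but false as a statement about the whole operator. The obstruction is the function $|x|^2$. Its fluctuations are small, but so are the eigenvalues with which they must be compared.

Our first example is the class of radial kernels, which contains the Gaussian, Laplace and Matérn kernels. Here the ansatz underestimates the weight of the radial direction, for every covariance, unless the kernel is Gaussian. Our second example is the ReLU neural tangent kernel. Here the ansatz predicts radial eigenfunctions that the kernel does not have.

Section 2 introduces the setting and states the main results, and Section 3 applies them to the two examples. The Gaussian estimates are proved in Section 4 and the perturbation bounds in Section 5. Section 6 combines them.

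## 2 Spectral approximation for rotation-invariant kernels

### 2.1 Problem setup

**Assumption 1 (Data setting).** The data distribution is $\mu=N(0,\Sigma)$ on $\mathbb R^d$, where $\Sigma=\operatorname{diag}(\gamma_1,\dots,\gamma_d)$, $\gamma_1\ge\dots\ge\gamma_d>0$ and $\operatorname{tr}\Sigma=1$.

Since our kernels are rotation-invariant, the diagonal form is no restriction. We put
$$
\varepsilon=(\operatorname{tr}\Sigma^2)^{1/2},\qquad s(x)=|x|^2-1 .
$$
Then $\varepsilon^{-2}$ is the effective dimension of [KTLS25], and $1/\gamma_1$ is the effective rank. We have $\varepsilon^2\le\gamma_1\le\varepsilon$. Moreover, $\|s\|^2=2\varepsilon^2$, where $\|\cdot\|$ denotes the norm of $L^2(\mu)$ or the operator norm.

**Assumption 2 (Kernel function).** There are smooth positive semidefinite kernels $C_\ell$ on $(-1,\infty)$ and a constant $A$ such that, for $x,y\neq0$,
$$
k(x,y)=\sum_{\ell\ge0}C_\ell\big(s(x),s(y)\big)\frac{(x\cdot y)^\ell}{\ell!},\qquad k(x,x)\le Ae^{A|x|^2}.
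$$

The numbers $c_\ell=C_\ell(0,0)$ are the level coefficients of $k$ on the unit sphere. No smoothness is required on the diagonal $x=y$.

**Assumption 3 (Levels).** If $C_\ell\not\equiv0$, then $c_\ell>0$. If $c_\ell>0$ and $\ell\ge2$, then $c_{\ell-2}>0$.

These assumptions are in force throughout. We write $L$ for the integral operator on $L^2(\mu)$ with kernel $k$, and $\lambda_1(L)\ge\lambda_2(L)\ge\dots$ for its eigenvalues. We fix an integer $N\ge2$. The constants $c,C>0$ depend only on $(C_\ell)$, $A$ and $N$, and never on $d$ or $\Sigma$. **We always assume that $\varepsilon\le c$.**

### 2.2 The Hermite ansatz

For a multi-index $\alpha$, let
$$
h_\alpha(x)=\prod_i\frac{\mathrm{He}_{\alpha_i}(x_i/\sqrt{\gamma_i})}{\sqrt{\alpha_i!}},\qquad \gamma^\alpha=\prod_i\gamma_i^{\alpha_i}.
$$
The $h_\alpha$ form an orthonormal basis of $L^2(\mu)$. The ansatz compares $L$ with
$$
H=\sum_{\ell\le N}c_\ell\Gamma_\ell,\qquad \Gamma_\ell=\sum_{|\alpha|=\ell}\gamma^\alpha\,h_\alpha\otimes h_\alpha .
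$$
A cutoff in the degree is needed, because $c_\ell\gamma_1^\ell$ is unbounded for kernels such as the Laplace kernel.

To compare operators at the scale $\kappa>0$, we use the ridge filter
$$
\Phi_\kappa(L)=\kappa(L+\kappa)^{-1}.
$$
A target function $f$ enters the risk formulas of [BCP20, MS24, RWL26] through $\|\Phi_\kappa(L)f\|^2$, where $\kappa$ is the effective regularization.

**Definition 2.1 (Hermite ansatz).** The ansatz *holds* for $k$ if, for every $N$,
$$
\sup_{\kappa\ge\varepsilon^N}\|\Phi_\kappa(L)-\Phi_\kappa(H)\|\to0\qquad\text{as }\varepsilon\to0,
$$
uniformly in $d$ and $\Sigma$.

This makes the informal statement of [KTLS25] precise. By Weyl's inequality and Lemma 5.2 below, it implies that eigenvalues agree in relative terms and that eigenfunctions overlap only with Hermite polynomials of nearly the same eigenvalue. It covers all scales that are polynomial in the effective dimension.

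Finally, let $\mathcal N$ be the closed span of the polynomials that are annihilated by the Laplacian of each eigenspace of $\Sigma$. It contains every $h_\alpha$ with $\alpha\in\{0,1\}^d$. For isotropic data, it contains all harmonic polynomials.

### 2.3 Main results

The first result describes what remains true for every kernel.

**Theorem 2.2 (General kernels).**

(i) For all $f\in\mathcal N$ and $\kappa>0$,
$$
\|\Phi_\kappa(L)f-\Phi_\kappa(H)f\|\le C\Big(\varepsilon+\frac{\varepsilon^{N+1}}\kappa\Big)\|f\| .
$$

(ii) For all $j\ge1$ and $m\ge0$, with $\rho_m=C\varepsilon\lambda_{m+1}(H)^{1/2}+C\varepsilon^{(N+1)/2}$,
$$
\lambda_{j+Nm}(L)^{1/2}\le(1+C\varepsilon^2)\lambda_j(H)^{1/2}+\rho_m,\qquad
\lambda_{j+Nm}(H)^{1/2}\le(1+C\varepsilon^2)\lambda_j(L)^{1/2}+\rho_m .
$$

By (i) and Lemma 5.2, each multilinear $h_\alpha$ with eigenvalue at least $\varepsilon^N$ is an approximate eigenfunction of $L$. By (ii), the ordered eigenvalues agree up to a shift of the index.

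Part (i) also covers delocalized single-index targets. Let $f(x)=g(w\cdot\Sigma^{-1/2}x)$, where $|w|=1$ and $g=\sum_m g_m\mathrm{He}_m/\sqrt{m!}$. The squared Hermite coefficients of degree $m$ are $g_m^2$ times the multinomial probabilities for $m$ draws from $(w_i^2)$. Bounding the probability of a repeated draw gives
$$
\operatorname{dist}(f,\mathcal N)^2\le\sum_m g_m^2\min\Big(1,m^2\sum_iw_i^4\Big).
$$
For fixed $g$, this tends to zero as $\max_i|w_i|\to0$.

The next result covers dot-product kernels and the Gaussian kernel.

**Theorem 2.3 (Bounds for eigenvalues and eigenspaces).** Suppose that $C_\ell(s,t)=c_\ell\varphi(s)\varphi(t)$ for all $\ell$, with a smooth function $\varphi$ satisfying $\varphi(0)=1$. Then the ansatz holds. More precisely:

(i) For all $j\ge1$,
$$
|\lambda_j(L)-\lambda_j(H)|\le C\gamma_1\lambda_j(H)+C\varepsilon^{N+1}.
$$
If $\varphi'(0)=0$, then $\gamma_1$ can be replaced by $\varepsilon^2$.

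(ii) For all $\kappa>0$,
$$
\|\Phi_\kappa(L)-\Phi_\kappa(H)\|\le C(\varepsilon+\varepsilon^{N+1}/\kappa).
$$

(iii) For $t\ge\varepsilon^N$ and $0<\delta\le1$,
$$
\big\|\mathbf 1_{[(1+\delta)t,\infty)}(L)\,\mathbf 1_{[0,t]}(H)\big\|\le C\varepsilon/\delta,
$$
and the same bound holds with $L$ and $H$ exchanged.

Section 3.1 shows that the rates $\gamma_1$ and $\varepsilon$ cannot be improved in this class. Part (ii) justifies the replacement conjectured in [RWL26] whenever $\operatorname{tr}\Sigma^2\to0$. For every target and $\kappa\ge\varepsilon^N$, it changes $\|\Phi_\kappa(L)f\|^2$ by at most $C\varepsilon\|f\|^2$. We make no claim about bounded effective dimension or non-Gaussian data.

For the remaining results, we introduce the Taylor matrices
$$
\mathbf C_\ell=(C_\ell^{ij})_{0\le i,j\le N-\ell},\qquad C_\ell^{ij}=\frac{\partial_s^i\partial_t^jC_\ell(0,0)}{i!\,j!}.
$$
They are positive semidefinite, being limits of matrices of divided differences of $C_\ell$. If $c_0>0$, we put
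$$
\tau=C_0^{11}-(C_0^{01})^2/c_0\ \ge0 .
$$

**Theorem 2.4 (Failure in the radial direction).** Suppose that $c_0>0$ and $\tau>0$, and let $\hat s=s/\|s\|$. Then, for every $\Sigma$ and $\kappa=\varepsilon^2$,
$$
\big\langle\hat s,\big(\Phi_\kappa(H)-\Phi_\kappa(L)\big)\hat s\big\rangle\ \ge\ \frac{2\tau}{(1+c_2)(1+c_2+2\tau)}-C\varepsilon .
$$
In particular, the ansatz fails.

To correct the ansatz, let $a_ih_\alpha=\sqrt{\alpha_i}\,h_{\alpha-\mathbf e_i}$, where $\mathbf e_i$ is the $i$-th unit multi-index, and let $S=\sum_i\gamma_ia_i^2$. We define
$$
\widetilde H=\sum_{\ell\le N}\ \sum_{i,j\le N-\ell}C_\ell^{ij}\,(S^*)^i\,\Gamma_\ell\,S^j .
$$
The terms with $i=j=0$ add up to $H$. Like $H$, this operator is explicit in the Hermite basis.

**Theorem 2.5 (Corrected ansatz).** If $\mathbf C_0,\dots,\mathbf C_N$ are positive definite, then
$$
(1-C\varepsilon)\widetilde H-C\varepsilon^{N+1}I\ \preceq\ L\ \preceq\ (1+C\varepsilon)\widetilde H+C\varepsilon^{N+1}I .
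$$
In particular, Definition 2.1 is satisfied with $\widetilde H$ in place of $H$.

That $|x|^2$ contributes terms of its own to kernel matrices was observed by El Karoui [EK10] for sample sizes proportional to $d$. For isotropic data, radial and angular variables separate, as in [YS19]. The results above require no such symmetry.

Two steps underlie all four theorems. The first reduces the problem to polynomial kernels.

**Proposition 2.6 (Truncation).** Let $P(s,t,w)$ be a polynomial whose Taylor coefficients of total degree at most $N$ agree with those of $\sum_{\ell\le N}C_\ell(s,t)w^\ell/\ell!$. Let $L_P$ be the integral operator with kernel $P(s(x),s(y),x\cdot y)$. Then
$$
\|L-L_P\|\le C\varepsilon^{N+1},
$$
where $C$ may also depend on $P$.

The second step treats $s$ as an additional variable $u$. Let $e_\alpha=x^\alpha/\sqrt{\alpha!}$. Let $\mathcal G$ be the space of polynomials in $(u,x)$ with orthonormal basis $u^ie_\alpha$, $i+|\alpha|\le N$. Define $\mathbf C:\mathcal G\to\mathcal G$ and $E,E_0:\mathcal G\to L^2(\mu)$ by
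$$
\mathbf C(u^je_\alpha)=\sum_{i\le N-|\alpha|}C^{ij}_{|\alpha|}u^ie_\alpha,\qquad E(u^ie_\alpha)=s^ie_\alpha,\qquad E_0(u^ie_\alpha)=\gamma^{\alpha/2}(S^*)^ih_\alpha .
$$
Then $\widetilde H=E_0\mathbf CE_0^*$. Since $(x\cdot y)^\ell/\ell!=\sum_{|\alpha|=\ell}e_\alpha(x)e_\alpha(y)$, Proposition 2.6 gives
$$
\|L-L_N\|\le C\varepsilon^{N+1},\qquad L_N:=E\mathbf CE^*. \tag{2.1}
$$

**Proposition 2.7 (Wick ordering).** There is an operator $T$ on $\mathcal G$ with $E=E_0T$ and $\|T-I\|\le C\varepsilon$.

Triangular changes of basis between monomials and orthogonal polynomials are also used in [LRZ20, WL25, KTLS25]. The point of Proposition 2.7 is that the change of basis is close to the identity in operator norm even after the radial variable is included.

## 3 Two examples

### 3.1 Example 1: Radial kernels

By Schoenberg's theorem [Sch38], the continuous functions of $|x-y|$ that are positive semidefinite in every dimension are
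$$
k(x,y)=\int_{[0,\infty)}e^{-v|x-y|^2}\,\nu(dv),
$$
with a finite measure $\nu$. We exclude constant kernels. Then Assumptions 2 and 3 hold with
$$
C_\ell(s,t)=\int(2v)^\ell e^{-v(2+s+t)}\,\nu(dv),\qquad
C_\ell^{ij}=\frac{(-1)^{i+j}}{i!\,j!}\int(2v)^\ell v^{i+j}e^{-2v}\,\nu(dv).
$$

**Corollary 3.1 (Characterization of the Gaussian kernel).** The ansatz holds for a nonconstant radial kernel if and only if the kernel is a multiple of $e^{-v|x-y|^2}$ for some $v>0$. If $\nu$ has infinite support, then Theorem 2.5 applies. This includes the Laplace, Matérn and rational quadratic kernels.

*Proof.* If $\nu$ is a point mass at $v$, then Theorem 2.3 applies with $\varphi(s)=e^{-vs}$. In general, $\tau/c_0$ is the variance of the probability measure $c_0^{-1}e^{-2v}\nu(dv)$. It is positive unless $\nu$ is a point mass, and Theorem 2.4 then applies. If $\nu$ has infinite support, then $\mathbf C_\ell$ is the Gram matrix of linearly independent polynomials, and hence positive definite. ∎

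Individual eigenvalues can be wrong by a factor of the order of the dimension.

**Corollary 3.2 (Isotropic data).** If $\nu$ has infinite support and $\Sigma=I/d$, then for large $d$,
$$
\lambda_{d+2}(L)\ge c/d,\qquad\lambda_{d+2}(H)=c_2/d^2 .
$$

*Proof.* Since $\mathbf C\succeq cI$ and $S^*1=s$, we have $\widetilde H\succeq c(\Gamma_0+\Gamma_1+s\otimes s)$. The operator in brackets has the eigenvalues $1$, $2/d$ and $1/d$, the last with multiplicity $d$. Theorem 2.5 with $N=3$ gives the first claim. The second follows from the definition of $H$. ∎

The Gaussian kernel $e^{-|x-y|^2/2}$ shows that Theorem 2.3 is sharp. Here $c_\ell=e^{-1}$. By [ZWRM97], the eigenvalues of $L$ are
$$
\prod_iA_i^{-1/2}(\gamma_i/A_i)^{\alpha_i},\qquad A_i=\tfrac12\big(1+2\gamma_i+\sqrt{1+4\gamma_i}\big).
$$
Hence
$$
\frac{\lambda_2(L)}{\lambda_1(L)}=\gamma_1\big(1-2\gamma_1+O(\gamma_1^2)\big),\qquad\frac{\lambda_2(H)}{\lambda_1(H)}=\gamma_1 .
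$$
So one of the first two eigenvalues has a relative error of order $\gamma_1$.

The leading eigenfunction is proportional to $\exp(-\sum_ib_ix_i^2)$ with $b_i=(1+\sqrt{1+4\gamma_i})^{-1}$. The squared cosine of its angle with the constant function equals
$$
\prod_i\frac{(1+4b_i\gamma_i)^{1/2}}{1+2b_i\gamma_i}=1-\big(\tfrac12+o(1)\big)\varepsilon^2 .
$$
This angle is therefore of order $\varepsilon$.

### 3.2 Example 2: The ReLU neural tangent kernel

For a ReLU network with one hidden layer and no biases, the neural tangent kernel is, up to normalization (see [BM19]),
$$
k(x,y)=|x||y|\,\psi\Big(\frac{x\cdot y}{|x||y|}\Big),\qquad\psi(t)=\frac1\pi\Big(\sqrt{1-t^2}+2t(\pi-\arccos t)\Big).
$$
Here $\psi(t)=\sum_\ell c_\ell t^\ell/\ell!$, where $c_\ell>0$ for $\ell=1$ and for even $\ell$, and $c_\ell=0$ otherwise. Assumptions 2 and 3 hold with
$$
C_\ell(s,t)=c_\ell\big((1+s)(1+t)\big)^{(1-\ell)/2}.
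$$
Thus Theorem 2.2 applies. Since $\tau=0$, Theorem 2.4 does not. The ansatz nevertheless fails, because all functions in the range of $L$ are homogeneous.

**Corollary 3.3 (A missing eigenfunction).** Let $\Sigma=I/d$. Then $H\hat s=c_2d^{-2}\hat s$, but $\operatorname{dist}(\hat s,\ker L)\le C\varepsilon$. In particular, the ansatz fails.

*Proof.* Let $X\sim\mu$ and $f(x)=|x|-1/\mathbb E|X|$. Then $\mathbb E[|X|f(X)]=0$. Since $|X|$ and $X/|X|$ are independent, $Lf=0$. From $\big||x|-1-s(x)/2\big|\le s(x)^2/2$, we obtain $\|f-s/2\|\le C\varepsilon^2$, which gives the distance bound.

For $N\ge6$ and $\kappa=d^{-3}$, it follows that $\langle\hat s,\Phi_\kappa(L)\hat s\rangle\to1$, whereas $\langle\hat s,\Phi_\kappa(H)\hat s\rangle\to0$. ∎

## 4 Proofs of the Gaussian estimates

We use Gaussian hypercontractivity [Jan97, Chapter 5]. A polynomial $p$ of degree $m$ in Gaussian variables satisfies $\|p\|_{L^q}\le(q-1)^{m/2}\|p\|_{L^2}$ for $q\ge2$. Let $\mathcal P_N\subset L^2(\mu)$ be the space of polynomials of degree at most $N$. Together with Hölder's inequality, this gives
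$$
\|s^ip\|\le C\varepsilon^i\|p\|,\qquad p\in\mathcal P_N,\quad 0\le i\le2N. \tag{4.1}
$$

**Proof of Proposition 2.6 (Truncation).** Let $X,Y$ be independent with law $\mu$. Write $s=s(X)$, $t=s(Y)$ and $w=X\cdot Y$. Since $\mathbb Ew^2=\varepsilon^2$, each of these three variables has $L^q$ norm at most $C_q\varepsilon$.

Consider the event $\Omega=\{|s|,|t|\le1/2\}$. Positive semidefiniteness of $C_\ell$ and the Cauchy–Schwarz inequality give, on $\Omega$,
$$
\Big|\sum_{\ell>N}C_\ell(s,t)\frac{w^\ell}{\ell!}\Big|\le\Big(\frac{|w|}{|X||Y|}\Big)^{N+1}\sqrt{k(X,X)k(Y,Y)}\le C|w|^{N+1}.
$$
On $\Omega$, we also have $|w|\le3/2$. Taylor's theorem for the remaining finite sum therefore yields
$$
|k(X,Y)-P(s,t,w)|\le C(|s|+|t|+|w|)^{N+1}\qquad\text{on }\Omega .
$$
The right-hand side has $L^2$ norm at most $C\varepsilon^{N+1}$.

Next, Markov's inequality gives $\mathbb P(\Omega^c)\le C\varepsilon^{4N+4}$. Both $P(s,t,w)$ and $k(X,Y)$ have $L^4$ norm at most $C$. For the latter, use $k(x,y)^2\le k(x,x)k(y,y)$ and
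$$
\mathbb Ee^{2A|X|^2}=\prod_i(1-4A\gamma_i)^{-1/2}\le e^{4A},
$$
which holds if $8A\gamma_1\le1$. By Hölder's inequality, $\Omega^c$ also contributes at most $C\varepsilon^{N+1}$. This bounds the Hilbert–Schmidt norm of $L-L_P$. ∎

We now equip the polynomials in $x$ with the Fischer inner product, for which the $e_\alpha$ are orthonormal. Multiplication by $x_i$ is then adjoint to $\partial_i$. The isometry $e_\alpha\mapsto h_\alpha$ carries $\partial_i$ to $a_i$ and $x_i$ to $a_i^*$.

**Lemma 4.1 (Quadratic operators).** On polynomials of degree at most $N$, the operators $\sum_iw_ix_i^2$ and $\sum_iw_i\partial_i^2$ have Fischer norm at most $C(\sum_iw_i^2)^{1/2}$. The operator $\sum_iw_ix_i\partial_i$ has norm at most $N\max_i|w_i|$.

*Proof.* The last operator is diagonal in the basis $(e_\alpha)$. For the first two, let $q=\sum_iw_ix_i^2$, and let $p$ be homogeneous of degree $m$. The product rule gives
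$$
\|qp\|^2=\langle p,q(\partial)(qp)\rangle=\|q(\partial)p\|^2+4\Big\langle p,\sum_iw_i^2x_i\partial_ip\Big\rangle+2\sum_iw_i^2\,\|p\|^2 .
$$
Let $b_m$ be the norm of multiplication by $q$ in degree $m$, with $b_{-1}=b_{-2}=0$. Since $q(\partial)$ is the adjoint of this multiplication,
$$
b_m^2\le b_{m-2}^2+(4m+2)\sum_iw_i^2 .
$$
The claim follows by induction. ∎

Let $\Delta=\sum_i\gamma_i\partial_i^2$, and let $W=e^{-\Delta/2}$ be the Wick map on polynomials. It satisfies $We_\alpha=\gamma^{\alpha/2}h_\alpha$, and consequently
$$
Wx_i=\sqrt{\gamma_i}\,a_i^*W,\qquad a_iW=\sqrt{\gamma_i}\,W\partial_i . \tag{4.2}
$$

**Proof of Proposition 2.7 (Wick ordering).** For a polynomial $Q(u,x)$, put $(\theta Q)(x)=Q(|x|^2,x)$. Then $E=\theta e^{-\partial_u}$, and (4.2) gives $E_0=W\theta$. The chain rule reads $\partial_i\theta=\theta(\partial_i+2x_i\partial_u)$. Using $\sum_i\gamma_i=1$, we obtain
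$$
\tfrac12\Delta\theta=\theta(\partial_u+R),\qquad
R=\tfrac12\Delta+2\partial_u\sum_i\gamma_ix_i\partial_i+2\partial_u^2\sum_i\gamma_ix_i^2 .
$$
The operators $R$ and $\partial_u$ commute and map $\mathcal G$ into itself. They are nilpotent on $\mathcal G$, because both lower the degree when $u$ is given weight two. Hence
$$
E=We^{\Delta/2}\theta e^{-\partial_u}=W\theta e^{\partial_u+R}e^{-\partial_u}=E_0e^R .
$$
Lemma 4.1 and $\gamma_1\le\varepsilon$ give $\|R\|\le C\varepsilon$. Thus $T=e^R$ has the required properties. ∎

## 5 Multiplicative perturbation bounds

In this section, $D$ is a compact operator between Hilbert spaces, $\sigma_j$ denotes the $j$-th singular value, and $\eta$ is smaller than an absolute constant. The constants $C$ are absolute.

We use two consequences of the min-max principle, which are standard in relative perturbation theory [EI95]:
$$
\begin{aligned}
B^*B\preceq\vartheta^2B'^*B'\ &\Longrightarrow\ \sigma_j(BD)\le\vartheta\,\sigma_j(B'D),\\
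KK^*\preceq\vartheta^2K'K'^*\ &\Longrightarrow\ \sigma_j(DK)\le\vartheta\,\sigma_j(DK').
\end{aligned}\tag{5.1}
$$

**Lemma 5.1 (Filter bound).** If $F=(I+B)D(I+K)$ with $\|B\|,\|K\|\le\eta$, then
$$
\|\Phi_\kappa(FF^*)-\Phi_\kappa(DD^*)\|\le C\eta\qquad\text{for all }\kappa>0 .
$$

*Proof.* We have $FF^*+\kappa=(I+B)Y(I+B)^*$, where
$$
Y=D(I+K)(I+K)^*D^*+\kappa\big((I+B)^*(I+B)\big)^{-1}.
$$
The operator $Y$ lies between $(1-\eta)^2(DD^*+\kappa)$ and $(1-\eta)^{-2}(DD^*+\kappa)$. Inverting, and using $\|\Phi_\kappa(DD^*)\|\le1$, gives $\|\kappa Y^{-1}-\Phi_\kappa(DD^*)\|\le C\eta$. The factors $(I+B)^{-1}$ contribute a further error $C\eta$. ∎

**Lemma 5.2 (Spectral subspaces).** Let $L,H$ be positive operators, let $t>0$ and let $0<\delta\le1$. Then
$$
\big\|\mathbf 1_{[(1+\delta)t,\infty)}(L)\,\mathbf 1_{[0,t]}(H)\big\|\le\frac6\delta\,\|\Phi_t(L)-\Phi_t(H)\| .
$$
If $Hh=th$, then
$$
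\big\|h-\mathbf 1_{[(1-\delta)t,(1+\delta)t]}(L)h\big\|\le\frac6\delta\,\|\Phi_t(L)h-\Phi_t(H)h\| .
$$

*Proof.* The function $\lambda\mapsto t/(\lambda+t)$ is decreasing and equals $1/2$ at $\lambda=t$. It differs from $1/2$ by at least $\delta/6$ when $|\lambda-t|\ge\delta t$. The first bound is therefore the $\sin\Theta$ theorem [DK70] for $\Phi_t(L)$ and $\Phi_t(H)$. The second follows from the spectral theorem, since $\Phi_t(H)h=h/2$. ∎

The last lemma shows that a perturbation of size $\eta$ has only a second-order effect on singular values if its adjoint becomes small when moved across $D$.

**Lemma 5.3 (Second-order bound).** Suppose that $\|K_1\|\le\eta$ and $\|K-K_1\|\le\eta^2$, and that $DK_1^*=B_1D$ with $\|B_1\|\le\eta^2$. Then
$$
|\sigma_j(D(I+K))-\sigma_j(D)|\le C\eta^2\sigma_j(D)\qquad\text{for all }j .
$$

*Proof.* Both $(I+K)(I+K)^*$ and $(I+K_1^*)(I+K_1^*)^*$ equal $I+K_1+K_1^*$, up to an error of norm at most $C\eta^2$. By (5.1), the singular values of $D(I+K)$ agree up to a factor $1+O(\eta^2)$ with those of
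$$
D(I+K_1^*)=(I+B_1)D .
$$
A second application of (5.1) removes the factor $I+B_1$. ∎

## 6 Proofs of the main results

### 6.1 Notation

Let $J=\{\ell\le N:c_\ell>0\}$. Let $\mathcal F$ be the span of the $e_\alpha$ with $|\alpha|\in J$, equipped with the Fischer norm, and let $\iota:\mathcal F\to L^2(\mu)$ be the inclusion. The operator $\mathbf c$ multiplies polynomials that are homogeneous of degree $\ell$ by $c_\ell$.

Put $D=W\mathbf c^{1/2}:\mathcal F\to L^2(\mu)$, so that $DD^*=H$. By Assumption 3, $\Delta$ maps $\mathcal F$ into itself. Therefore
$$
\iota\,\mathbf c^{1/2}=D(I+K),\qquad I+K=\mathbf c^{-1/2}e^{\Delta/2}\mathbf c^{1/2}. \tag{6.1}
$$
With $K_1=\frac12\mathbf c^{-1/2}\Delta\,\mathbf c^{1/2}$, Lemma 4.1 gives
$$
\|K_1\|\le C\varepsilon,\qquad\|K-K_1\|\le C\varepsilon^2 .
$$

In degree $\ell$, the adjoint $K_1^*$ is multiplication by $\frac12(c_{\ell+2}/c_\ell)^{1/2}\sum_i\gamma_ix_i^2$ if $\ell+2\in J$, and zero otherwise. By (4.2), $DK_1^*=B_1D$. Here $B_1$ acts on Hermite polynomials of degree $\ell$ as
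$$
\frac{c_{\ell+2}}{2c_\ell}\sum_i\gamma_i^2(a_i^*)^2
$$
if $\ell+2\in J$, and as zero otherwise. Lemma 4.1 yields $\|B_1\|\le C(\sum_i\gamma_i^4)^{1/2}\le C\varepsilon^2$. Thus Lemma 5.3 applies, and
$$
\sigma_j\big(D(I+K')\big)=\big(1+O(\varepsilon^2)\big)\sigma_j(D)\qquad\text{whenever }\|K'-K_1\|\le C\varepsilon^2 . \tag{6.2}
$$

Finally, the resolvent identity shows that positive operators $L,L'$ satisfy
$$
\|\Phi_\kappa(L)-\Phi_\kappa(L')\|\le\|L-L'\|/\kappa . \tag{6.3}
$$

### 6.2 Derivation of the theorems

**Proof of Theorem 2.3 (Bounds for eigenvalues and eigenspaces).** Let $\varphi_N$ be the Taylor polynomial of $\varphi$ of degree $N$. Let $M$ be multiplication by $\varphi_N(s)$ on $\mathcal P_N$, extended by the identity on $\mathcal P_N^\perp$. By Proposition 2.6 and (6.1),
$$
\|L-FF^*\|\le C\varepsilon^{N+1},\qquad F=MD(I+K).
$$
By (4.1), $\|M-I\|\le C\varepsilon$. Hence (ii) follows from Lemma 5.1 and (6.3), and (iii) follows from Lemma 5.2.

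For (i), note that multiplication by $x_i$ on $L^2(\mu)$ is $\sqrt{\gamma_i}(a_i+a_i^*)$. Multiplication by $s$ is therefore
$$
S+S^*+2\sum_i\gamma_ia_i^*a_i .
$$
Put $b=2\varphi'(0)$. For $p\in\mathcal P_N$, (4.1) and Lemma 4.1 give
$$
\begin{aligned}
\|Mp\|^2&=\|p\|^2+2b\langle p,Sp\rangle+O(|b|\gamma_1+\varepsilon^2)\|p\|^2\\
&=\big(1+O(|b|\gamma_1+\varepsilon^2)\big)\|(I+bS)p\|^2 .
\end{aligned}
$$
By (5.1), the singular values of $F$ agree with those of $(I+bS)D(I+K)$ up to a factor $1+O(|b|\gamma_1+\varepsilon^2)$.

Next, (4.2) gives $SD=DK_2$, where
$$
K_2=\mathbf c^{-1/2}\Big(\sum_i\gamma_i^2\partial_i^2\Big)\mathbf c^{1/2},\qquad\|K_2\|\le C\varepsilon^2 .
$$
Hence $(I+bS)D(I+K)=D(I+K')$ with $\|K'-K_1\|\le C\varepsilon^2$. The claim follows from (6.2), Weyl's inequality and $\varepsilon^2\le\gamma_1$. ∎

**Proof of Theorem 2.2 (General kernels).** By (2.1), (6.3) and Weyl's inequality, we may replace $L$ by $L_N$.

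(i) The space $\mathcal N$ is spanned by polynomials $p$ that are homogeneous and harmonic in the variables of each eigenspace of $\Sigma$. Such a polynomial satisfies $\Delta p=0$, so that $Wp=p$. It also satisfies $Sp=\sum_i\gamma_i^2\partial_i^2p=0$. The number $\gamma^\alpha$ is the same for all monomials $x^\alpha$ occurring in $p$. Thus $p$ is an eigenfunction of each $\Gamma_\ell$, and hence of $H$.

We first show that $L_Np=Hp=0$ if $\deg p\notin J$. This is clear for $H$. For $L_N$, it suffices to show that $\langle p,s^ie_\alpha\rangle=0$ whenever $|\alpha|\in J$. If $\deg p$ and $|\alpha|$ have different parity, this follows by symmetry. Otherwise Assumption 3 forces $\deg p>|\alpha|$. Then $p$ has larger degree than $e_\alpha$ in some eigenspace of $\Sigma$. The integral over each sphere in that eigenspace vanishes, by the orthogonality of spherical harmonics.

Both filters therefore act as the identity on components of degree outside $J$. We may assume that $f$ has degrees in $J$ only. Put $r=\Phi_\kappa(H)f\in\mathcal N$. Then
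$$
\Phi_\kappa(L_N)f-r=-(L_N+\kappa)^{-1}(L_N-H)r,\qquad\|Hr\|\le\kappa\|f\|,\qquad\langle r,Hr\rangle\le\kappa\|f\|^2 . \tag{6.4}
$$

Since $Sr=0$, the element $y=E_0^*r\in\mathcal G$ does not depend on $u$. It is given by
$$
y=\sum_\alpha\gamma^{\alpha/2}\langle r,h_\alpha\rangle e_\alpha,\qquad\text{so that}\qquad\|y\|_{\mathcal G}^2\le C\langle r,Hr\rangle .
$$
We have $Wy=\sum_\ell\Gamma_\ell r$. The polynomials $\Gamma_\ell r$ belong to $\mathcal N$ and are fixed by $W$. Hence the homogeneous part of $y$ of degree $\ell$ is $\Gamma_\ell r$, and
$$
E\mathbf Cy=Hr+\sum_{\ell\in J}\sum_{i=1}^{N-\ell}C_\ell^{i0}s^i\,\Gamma_\ell r .
$$
By (4.1), this gives $\|E\mathbf Cy-Hr\|\le C\varepsilon\|Hr\|$.

By Proposition 2.7, $E^*r=y+z$ with $\|z\|_{\mathcal G}\le C\varepsilon\|y\|_{\mathcal G}$. Thus
$$
(L_N-H)r=(E\mathbf Cy-Hr)+E\mathbf C^{1/2}(\mathbf C^{1/2}z).
$$
Since $L_N=E\mathbf CE^*$, we have $\|(L_N+\kappa)^{-1}E\mathbf C^{1/2}\|\le\kappa^{-1/2}$. Inserting these bounds into (6.4) yields
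$$
\|\Phi_\kappa(L_N)f-r\|\le\frac{C\varepsilon}{\kappa}\|Hr\|+\frac{C\varepsilon}{\sqrt\kappa}\langle r,Hr\rangle^{1/2}\le C\varepsilon\|f\| .
$$

(ii) Choose lower triangular matrices $\mathbf U_\ell$ with $\mathbf C_\ell=\mathbf U_\ell\mathbf U_\ell^\top$ and first row $(\sqrt{c_\ell},0,\dots,0)$. Note that $\mathbf U_\ell=0$ for $\ell\notin J$. Let $\mathbf U$ be the corresponding operator on $\mathcal G$. Then $L_N=FF^*$ with $F=E\mathbf U$.

Sorting by powers of $u$, we obtain
$$
F=F_0+\sum_{i=1}^Ns^i\,\iota G_i,\qquad G_i:\mathcal G\to\mathcal F,\quad\|G_i\|\le C,
$$
where $F_0$ is $\iota\,\mathbf c^{1/2}$ composed with the orthogonal projection of $\mathcal G$ onto $\mathcal F$. By (6.1), (6.2) and (4.1),
$$
\sigma_j(F_0)=\big(1+O(\varepsilon^2)\big)\sigma_j(D),\qquad\sigma_{m+1}(s^i\iota G_i)\le C\varepsilon\,\sigma_{m+1}(D).
$$
We now use the inequality $\sigma_{a+b+1}(X+Y)\le\sigma_{a+1}(X)+\sigma_{b+1}(Y)$. It first gives
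$$
\sigma_{Nm+1}(F-F_0)\le C\varepsilon\,\sigma_{m+1}(D).
$$
Applied to $F=F_0+(F-F_0)$ and to $F_0=F-(F-F_0)$, it then gives both claims. ∎

**Proof of Theorem 2.4 (Failure in the radial direction).** Let $\kappa=\varepsilon^2$ and $m=\langle\hat s,\Phi_\kappa(H)\hat s\rangle$. The function $s$ is a combination of Hermite polynomials of degree two, on which $H\preceq c_2\varepsilon^2I$. Hence $m\ge(1+c_2)^{-1}$.

We use the variational formula
$$
\langle f,\Phi_\kappa(FF^*)f\rangle=\min_\xi\big(\|f-F\xi\|^2+\kappa\|\xi\|^2\big). \tag{6.5}
$$
For $a\in\mathbb R$ and a homogeneous quadratic polynomial $q$, with its Fischer norm, put
$$
F_1(a,q)=a\sqrt\tau\,s+\sqrt{c_2}\,Wq .
$$
Then $F_1F_1^*=c_2\Gamma_2+2\tau\kappa\,\hat s\otimes\hat s$. By the Sherman–Morrison formula, the minimum in (6.5) for $F_1$ and $f=\hat s$ equals $m/(1+2\tau m)\le1$. A minimizer $(a,q)$ therefore satisfies $|a|,\|q\|\le1/\varepsilon$. By Lemma 4.1, the constant $\Delta q$ satisfies $|\Delta q|\le C$.

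Now consider the truncation (2.1) with $N=2$. The first two columns of the Cholesky factor of $\mathbf C_0$ provide functions $f_0$ and $g$ with
$$
\|f_0-1\|\le C\varepsilon,\qquad\|g-s\|\le C\varepsilon^2,
$$
such that $L_2\succeq F_2F_2^*$, where
$$
F_2(a_0,a,q)=a_0\sqrt{c_0}\,f_0+a\sqrt\tau\,g+\sqrt{c_2}\,q .
$$
Choose $a_0=-\frac12\sqrt{c_2/c_0}\,\Delta q$. Since $q=Wq+\frac12\Delta q$,
$$
F_2(a_0,a,q)-F_1(a,q)=a\sqrt\tau\,(g-s)+\tfrac12\sqrt{c_2}\,\Delta q\,(1-f_0).
$$
This has norm at most $C\varepsilon$, and $\kappa a_0^2\le C\varepsilon^2$. By (6.5), (2.1) and (6.3),
$$
\langle\hat s,\Phi_\kappa(L)\hat s\rangle\le\frac m{1+2\tau m}+C\varepsilon .
$$
The difference $m-m/(1+2\tau m)=2\tau m^2/(1+2\tau m)$ is increasing in $m$. Inserting $m\ge(1+c_2)^{-1}$ proves the claim. ∎

**Proof of Theorem 2.5 (Corrected ansatz).** The operator $\mathbf C$ is a direct sum of copies of $\mathbf C_0,\dots,\mathbf C_N$, so that $cI\preceq\mathbf C\preceq CI$. Proposition 2.7 gives $\|T\mathbf CT^*-\mathbf C\|\le C\varepsilon$. Therefore
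$$
(1-C\varepsilon)\mathbf C\preceq T\mathbf CT^*\preceq(1+C\varepsilon)\mathbf C .
$$
Multiplying by $E_0$ on the left and by $E_0^*$ on the right gives
$$
(1-C\varepsilon)\widetilde H\preceq L_N\preceq(1+C\varepsilon)\widetilde H .
$$
Together with (2.1), this proves the two-sided bound. For $\kappa\ge\varepsilon^N$, it shows that $L+\kappa$ lies between $(1-C\varepsilon)(\widetilde H+\kappa)$ and $(1+C\varepsilon)(\widetilde H+\kappa)$. Inverting yields $\|\Phi_\kappa(L)-\Phi_\kappa(\widetilde H)\|\le C\varepsilon$. ∎

## References

- [BCP20] B. Bordelon, A. Canatar, C. Pehlevan. Spectrum dependent learning curves in kernel regression and wide neural networks. ICML, 2020.
- [BM19] A. Bietti, J. Mairal. On the inductive bias of neural tangent kernels. NeurIPS, 2019.
- [DK70] C. Davis, W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7 (1970).
- [EI95] S. C. Eisenstat, I. C. F. Ipsen. Relative perturbation techniques for singular value problems. *SIAM J. Numer. Anal.* 32 (1995).
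- [EK10] N. El Karoui. The spectrum of kernel random matrices. *Ann. Statist.* 38 (2010).
- [GMMM21] B. Ghorbani, S. Mei, T. Misiakiewicz, A. Montanari. Linearized two-layers neural networks in high dimension. *Ann. Statist.* 49 (2021).
- [Jan97] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.
- [JGH18] A. Jacot, F. Gabriel, C. Hongler. Neural tangent kernel: convergence and generalization in neural networks. NeurIPS, 2018.
- [KTLS25] D. Karkada, J. Turnbull, Y. Liu, J. B. Simon. Predicting kernel regression learning curves from only raw data statistics. arXiv:2510.14878.
- [LRZ20] T. Liang, A. Rakhlin, X. Zhai. On the multiple descent of minimum-norm interpolants and restricted lower isometry of kernels. COLT, 2020.
- [MS24] T. Misiakiewicz, B. Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. Preprint, 2024.
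- [RWL26] L. Rizzi, A. Wortsman Zurich, B. Loureiro. Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy. arXiv:2608.28564.
- [Sch38] I. J. Schoenberg. Metric spaces and completely monotone functions. *Ann. of Math.* 39 (1938).
- [WL25] A. Wortsman, B. Loureiro. Kernel ridge regression under power-law data: spectrum and generalization. arXiv:2510.04780.
- [YS19] G. Yang, H. Salman. A fine-grained spectral perspective on neural networks. arXiv:1907.10599.
- [ZWRM97] H. Zhu, C. K. I. Williams, R. Rohwer, M. Morciniec. Gaussian regression and optimal finite dimensional linear models. Technical report, Aston University, 1997.
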